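\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Bohr's and Helson's theorems by bisection]{The theorems of Bohr and Helson for general Dirichlet series: a proof by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\LL{\mathcal L}
\def\dinfext{\mathcal D_\infty^{\mathrm{ext}}(\lambda)}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bayart proved that if a frequency $\lambda$ satisfies his condition (NC), then every somewhere convergent series $\sum a_ne^{-\lambda_ns}$ with a bounded holomorphic extension to $\re s>0$ converges uniformly on each smaller half-plane. We give a short proof of this theorem and of its quantitative form. By the Paley--Wiener theorem, the means of the summatory function over two adjacent intervals of equal length differ by a bounded amount, and it then suffices to halve an interval repeatedly. The same bisection gives Bayart's maximal version of Helson's theorem, for all $1\leq p\leq+\infty$ at once.
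\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform convergence of bounded Dirichlet series}
Let $\lambda=(\lambda_n)_{n\geq1}$ be a \emph{frequency}, that is, $0\leq\lambda_1<\lambda_2<\cdots$ and $\lambda_n\to+\infty$, and write $\CC_\theta=\{s:\ \re s>\theta\}$. A series $D=\sum_na_ne^{-\lambda_ns}$ belongs to $\dinfext$ when it converges somewhere and its sum extends to a bounded holomorphic function $f$ on $\CC_0$. We put $\|f\|_\infty=\sup_{\CC_0}|f|$ and $S_ND(s)=\sum_{n=1}^Na_ne^{-\lambda_ns}$. One says that $\lambda$ \emph{satisfies Bohr's theorem} if each $D\in\dinfext$ converges uniformly on $\CC_\veps$ for each $\veps>0$.

Bohr \cite{Bohr} and Landau \cite{Landau} derived this property from lower bounds on $\lambda_{n+1}-\lambda_n$. Quantitative versions, in the form of bounds for $S_N$, are due to Balasubramanian, Calado and Queff\'elec \cite{BCQ} for $\lambda=(\log n)$ and to Schoolmann \cite{Sch} in general. Bayart \cite{Bay} then introduced a condition which is strictly weaker than those of Bohr and Landau:
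\begin{equation}\tag{NC}
\forall\delta>0,\ \exists C>0,\ \forall N\geq1,\ \exists M>N,\quad
\log\left(\frac{\lambda_M+\lambda_N}{\lambda_M-\lambda_N}\right)+(M-N)\leq Ce^{\delta\lambda_N}.
\end{equation}
His main result is the following \cite[Theorem 3.2 and Corollary 3.3]{Bay}; for the term $1$, see Remark \ref{rem:constant}.

\begin{theoremA}[Bayart]
Let $\lambda$ be a frequency. For some $C>0$, every $D\in\dinfext$ with extension $f$ satisfies
$$\|S_ND\|_\infty\leq C\left(1+\log\left(\frac{\lambda_M+\lambda_N}{\lambda_M-\lambda_N}\right)+(M-N-1)\right)\|f\|_\infty\qquad(M>N\geq1).$$
If (NC) holds, then $\lambda$ satisfies Bohr's theorem.
\end{theoremA}

The proof of this estimate in \cite{Bay} has three ingredients. The first is an extension to $\dinfext$ of Saksman's vertical convolution formula, obtained from the Hardy--Riesz theorem on approximation by Dirichlet polynomials. The second is a bound for the $L_1$-norm of the Fourier transform of a trapezoid. The third is the inequality $|a_n|\leq\|f\|_\infty$, taken from \cite{Sch}. Recently, Debrouwere and Tranoy \cite[Proposition 3.1 and Theorem 5.1]{DT} gave a more elementary treatment of the first and third ingredients. They establish the formula for smooth test functions by Plancherel's identity and analytic continuation, extend it by mollification, and deduce the coefficient bound from it.

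We prove Theorem A without a convolution formula or a Perron formula, and so there is no kernel to estimate. With $A(x)=\sum_{\lambda_n\leq x}a_n$, the boundedness of $f$ is used only to get
\begin{equation}\label{eq:key}
\int_\RR|A(x)-A(x-r)|^2\,dx\leq r\|f\|_\infty^2\qquad(r>0),
\end{equation}
which expresses that $f$ multiplies the Hardy space of the half-plane into itself. By \eqref{eq:key}, the mean of $A$ over an interval moves by at most $\|f\|_\infty/2$ when the interval is replaced by its left half. We start from a long interval with left end $\lambda_N$ and halve it until it lies in $[\lambda_N,\lambda_M]$. The logarithm in Theorem A counts the halvings, and $M-N-1$ counts the jumps of $A$ which may remain.

Both steps have classical sources. Fourier analysis of $A$ through its Laplace transform $f(s)/s$ is Helson's method \cite{Hel63,Hel69}, and is also the starting point of \cite{DT}. Plancherel's theorem is applied to sums of coefficients over short intervals in Gallagher's lemma \cite[Lemma 1]{Gal}. The halving is the usual way of showing that a function in the Zygmund class \cite{Zyg}, here the primitive of $A$, has modulus of continuity $O(r\log(1/r))$. Our contribution is to observe that these ideas together suffice.

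\subsection{Almost everywhere convergence in Hardy spaces}
We use the framework of Defant and Schoolmann \cite{DS19}. A \emph{$\lambda$-Dirichlet group} $(G,\beta)$ consists of a compact abelian group $G$ and a continuous homomorphism $\beta:\RR\to G$ with dense range such that, for each $n$, some character $h_{\lambda_n}$ of $G$ satisfies $h_{\lambda_n}(\beta(t))=e^{-i\lambda_nt}$ for all $t$. The group carries its normalized Haar measure, and $H_p^\lambda(G)$ is the space of those $f\in L_p(G)$ whose Fourier coefficients vanish at all characters other than the $h_{\lambda_n}$.

Under Bohr's gap condition, Helson \cite{Hel69} showed that $\sum_n\hat f(h_{\lambda_n})e^{-u\lambda_n}h_{\lambda_n}$ converges almost everywhere when $f\in H_2^\lambda(G)$ and $u>0$. Defant and Schoolmann \cite{DSHelson} extended this to all $p$ and added a maximal inequality. Bayart then replaced the gap condition by (NC) \cite[Theorem 4.1]{Bay}.

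\begin{theoremB}[Bayart]
Assume (NC), and fix a $\lambda$-Dirichlet group $(G,\beta)$ and $u>0$. Then, for $1\leq p\leq+\infty$ and $f\in H_p^\lambda(G)$,
$$\left\|\sup_{\sigma\geq u}\sup_N\left|\sum_{n=1}^N\hat f(h_{\lambda_n})e^{-\sigma\lambda_n}h_{\lambda_n}\right|\right\|_p\leq C(u,\lambda)\|f\|_p,$$
and the series $\sum_n\hat f(h_{\lambda_n})e^{-u\lambda_n}h_{\lambda_n}$ converges almost everywhere.
\end{theoremB}

We obtain Theorem A in Section \ref{sec:bohr} and Theorem B in Section \ref{sec:helson}, from the same two lemmas of Section \ref{sec:prelim}.

\subsection{Notations}
The \emph{summatory function} of a complex sequence $(a_n)$ is $A(x)=\sum_{\lambda_n\leq x}a_n$, $x\in\RR$. It vanishes on $(-\infty,0)$. For $r>0$ we set
$$m_A(x,r)=\frac1r\int_x^{x+r}A(y)\,dy,\qquad
\Omega_A(r)=\sup_{x\in\RR}|m_A(x,r)-m_A(x-r,r)|.$$

The Laplace transform is written $\LL\varphi(s)=\int_0^{+\infty}\varphi(x)e^{-xs}dx$. The space $H^2(\CC_0)$ consists of the holomorphic functions $F$ on $\CC_0$ for which
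$$\|F\|_{H^2}^2=\sup_{\sigma>0}\frac1{2\pi}\int_\RR|F(\sigma+it)|^2\,dt<+\infty.$$
The Paley--Wiener theorem states that $\LL$ is an isometry from $L_2(0,+\infty)$ onto $H^2(\CC_0)$; see \cite[Section 19.1 and Theorem 19.2]{Rud}.

\section{Preliminaries}\label{sec:prelim}
In this section, $\lambda$ is any frequency and $(a_n)$ is any complex sequence, with summatory function $A$.

\subsection{Bisection}
The following lemma recovers a value of $A$ from its means.

\begin{lemma}\label{lem:bisection}
Let $M>N\geq1$. Let $L>0$ and the integer $k\geq0$ satisfy $L\geq\lambda_N$ and $2^{-k}L\leq\lambda_M-\lambda_N$. Then
$$\left|\sum_{n=1}^Na_n\right|\leq2\,\Omega_A(L)+\frac12\sum_{j=1}^k\Omega_A(2^{-j}L)+\sum_{N<n<M}|a_n|.$$
\end{lemma}
\begin{proof}
Put $x=\lambda_N$. Since $x-L\leq0$, we have $m_A(x-2L,L)=0$, and two steps to the right give
$$|m_A(x,L)|\leq2\,\Omega_A(L).$$
Since $m_A(x,2r)$ is the average of $m_A(x,r)$ and $m_A(x+r,r)$,
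$$|m_A(x,r)-m_A(x,2r)|\leq\tfrac12\,\Omega_A(r)\qquad(r=2^{-1}L,\dots,2^{-k}L).$$
Since $[x,x+2^{-k}L)\subset[\lambda_N,\lambda_M)$,
$$|A(x)-m_A(x,2^{-k}L)|\leq\sum_{N<n<M}|a_n|.$$
Adding these inequalities proves the lemma.
\end{proof}

\subsection{Abel summation}
The facts of this subsection are standard, and we prove them for completeness. Writing $e^{-\lambda_ns}=e^{-xs}+s\int_{\lambda_n}^xe^{-ys}dy$, we get
\begin{equation}\label{eq:abel}
\sum_{\lambda_n\leq x}a_ne^{-\lambda_ns}=A(x)e^{-xs}+s\int_0^xA(y)e^{-ys}\,dy\qquad(x\geq0,\ s\in\CC).
\end{equation}

\begin{lemma}\label{lem:abel}
Let $\delta>0$ and assume that $|\sum_{n=1}^Na_n|\leq Ke^{\delta\lambda_N}$ for all $N$. Then $\sum_na_ne^{-\lambda_ns}$ converges to $s\LL A(s)$ on $\CC_\delta$, and for $\sigma\geq2\delta$ and $N\geq1$,
$$\left|\sum_{n\leq N}a_ne^{-\sigma\lambda_n}\right|\leq3K,\qquad
\left|\sum_{n>N}a_ne^{-\sigma\lambda_n}\right|\leq3Ke^{-\delta\lambda_N}.$$
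\end{lemma}
\begin{proof}
We have $|A(x)|\leq Ke^{\delta x}$ for all $x$, so the first claim follows by letting $x\to+\infty$ in \eqref{eq:abel}. The partial sum is given by \eqref{eq:abel} with $x=\lambda_N$, and the tail is therefore $-A(\lambda_N)e^{-\sigma\lambda_N}+\sigma\int_{\lambda_N}^{+\infty}A(y)e^{-\sigma y}dy$. Both bounds now follow from $1+\sigma/(\sigma-\delta)\leq3$.
\end{proof}

The hypothesis of the lemma holds, for some $K$ and $\delta$, whenever $\sum_na_ne^{-\lambda_ns}$ converges at a point $s_0$. Indeed, if $K_0$ bounds the partial sums at $s_0$, then \eqref{eq:abel}, applied to the sequence $(a_ne^{-\lambda_ns_0})$ with $s=-s_0$, gives $|A(x)|\leq2K_0e^{|s_0|x}$.

\section{Bohr's theorem}\label{sec:bohr}

We first prove \eqref{eq:key}, which controls every term on the right in Lemma \ref{lem:bisection}.

\begin{lemma}\label{lem:key}
Let $\sum_na_ne^{-\lambda_ns}\in\dinfext$ have extension $f$. Then \eqref{eq:key} holds. Consequently, $\Omega_A(r)\leq\|f\|_\infty$ for all $r>0$, and $\sum_n|a_n|^2\leq\|f\|_\infty^2$.
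\end{lemma}
\begin{proof}
Let $B(x)=A(x)-A(x-r)$, which vanishes for $x<0$. We have just seen that $A$ grows at most exponentially and that $\LL A(s)=f(s)/s$ when $\re s$ is large. For such $s$,
$$\LL B(s)=f(s)\,\frac{1-e^{-rs}}s=f(s)\,\LL\mathbf 1_{[0,r]}(s).$$
As $\LL\mathbf 1_{[0,r]}$ has norm $\sqrt r$ in $H^2(\CC_0)$, the last product lies in $H^2(\CC_0)$ and has norm at most $\sqrt r\|f\|_\infty$. By the Paley--Wiener theorem, it equals $\LL\varphi$ for some $\varphi\in L_2(0,+\infty)$ with $\|\varphi\|_2\leq\sqrt r\|f\|_\infty$. The Laplace transform is injective, so $B=\varphi$ almost everywhere on $(0,+\infty)$. This is \eqref{eq:key}.

Now $m_A(x,r)-m_A(x-r,r)=\frac1r\int_x^{x+r}B$, which has modulus at most $\|f\|_\infty$ by the Cauchy--Schwarz inequality. Finally, given $N$, take $r=\min_{n\leq N}(\lambda_{n+1}-\lambda_n)$. Then $B=a_n$ on each of the disjoint intervals $[\lambda_n,\lambda_n+r)$, $n\leq N$, and \eqref{eq:key} gives $\sum_{n\leq N}|a_n|^2\leq\|f\|_\infty^2$.
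\end{proof}

The next two statements contain Theorem A.

\begin{theorem}\label{thm:bohr}
Let $\lambda$ be any frequency and let $D\in\dinfext$ have extension $f$. For $M>N\geq1$ and $\re z\geq0$,
$$|S_ND(z)|\leq\left(3+\log\left(\frac{\lambda_M}{\lambda_M-\lambda_N}\right)+\sqrt{M-N-1}\right)\|f\|_\infty.$$
\end{theorem}
\begin{proof}
Replacing the coefficients $a_n$ of $D$ by $a_ne^{-\lambda_nz}$ replaces $f$ by $f(z+\cdot)$, so we may assume that $z=0$. Apply Lemma \ref{lem:bisection} with $L=\lambda_M$ and $k=\lceil\log_2(\lambda_M/(\lambda_M-\lambda_N))\rceil$. By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality,
$$|S_ND(0)|\leq\left(2+\frac k2+\sqrt{M-N-1}\right)\|f\|_\infty.$$
Since $2\log2>1$, this implies the stated bound.
\end{proof}

\begin{corollary}
Bohr's theorem holds for every frequency which satisfies (NC).
\end{corollary}
\begin{proof}
Let $D=\sum_na_ne^{-\lambda_ns}\in\dinfext$ and $\delta>0$. By Theorem \ref{thm:bohr} and (NC), there is $K$ such that $|S_ND(it)|\leq Ke^{\delta\lambda_N}$ for all $N$ and all $t\in\RR$. Lemma \ref{lem:abel}, applied to the sequences $(a_ne^{-i\lambda_nt})$, shows that $D$ converges on $\CC_{2\delta}$ and that its $N$-th tail is bounded there by $3Ke^{-\delta\lambda_N}$.
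\end{proof}

\begin{remark}\label{rem:constant}
The statement of \cite[Theorem 3.2]{Bay} omits the term $1$ of Theorem A, although its proof carries an additive constant. As $S_N$ has norm at least $1$, this term can be dropped exactly when the sum of the other two stays away from $0$. That is not so for $\lambda_n=n!$ and $M=N+1$.
\end{remark}

For $\lambda=(\log n)$ and $M=N+1$, Theorem \ref{thm:bohr} gives the bound $O(\log N)$ of \cite{BCQ}, which Chen and Fu \cite{CF} have shown to be sharp. The square root in Theorem \ref{thm:bohr} is only a by-product. The inequality $\sum_n|a_n|^2\leq\|f\|_\infty^2$ also follows from \cite[Theorem 2.17]{DSRiesz}, and it could be inserted into Bayart's argument as well.

\section{Helson's theorem and its maximal inequality}\label{sec:helson}

We prove Theorem B in the form of a pointwise domination.

\begin{theorem}\label{thm:helson}
Assume (NC). Let $(G,\beta)$ be a $\lambda$-Dirichlet group, $1\leq p\leq+\infty$ and $f\in H_p^\lambda(G)$. There is $g\in L_p(G)$ with $\|g\|_p\leq6\|f\|_p$ such that, for almost every $\omega\in G$ and every $u>0$,
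$$\sup_{\sigma\geq u}\sup_N\left|\sum_{n=1}^N\hat f(h_{\lambda_n})e^{-\sigma\lambda_n}h_{\lambda_n}(\omega)\right|\leq C(u,\lambda)\,g(\omega)$$
and the series $\sum_n\hat f(h_{\lambda_n})e^{-u\lambda_n}h_{\lambda_n}(\omega)$ converges.
\end{theorem}

Put $a_n=\hat f(h_{\lambda_n})$, so that $|a_n|\leq\|f\|_1$, and let $A_\omega$ be the summatory function of $(a_nh_{\lambda_n}(\omega))$. To apply the bisection to $A_\omega$ we need a substitute for Lemma \ref{lem:key}. It comes from the positivity of the Fej\'er kernel
$$F_r(t)=\frac{1-\cos(rt)}{\pi rt^2},\qquad\text{for which}\qquad\int_\RR F_r(t)e^{-i\xi t}\,dt=\left(1-\frac{|\xi|}r\right)_+.$$
We fix a Borel representative of $f$ and set
$$g_r(\omega)=\int_\RR|f(\omega\beta(t))|F_r(t)\,dt.$$
By Minkowski's integral inequality and the invariance of Haar measure, $\|g_r\|_p\leq\|f\|_p$.

\begin{lemma}\label{lem:fejer}
For each $r>0$, we have $\Omega_{A_\omega}(r)\leq g_r(\omega)$ for almost every $\omega\in G$.
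\end{lemma}
\begin{proof}
Fix $x\in\RR$. We claim that, for almost every $\omega$,
\begin{equation}\label{eq:fejer}
\begin{split}
m_{A_\omega}(x,r)-m_{A_\omega}(x-r,r)
&=\sum_na_n\left(1-\frac{|\lambda_n-x|}r\right)_+h_{\lambda_n}(\omega)\\
&=\int_\RR f(\omega\beta(t))e^{ixt}F_r(t)\,dt.
\end{split}
\end{equation}
The sum is finite, and the first equality is obtained by averaging
$$A_\omega(y)-A_\omega(y-r)=\sum_na_nh_{\lambda_n}(\omega)\mathbf 1_{[\lambda_n,\lambda_n+r)}(y)$$
over $y\in[x,x+r]$. By Fubini's theorem, the integral in \eqref{eq:fejer} defines a function in $L_1(G)$ whose Fourier coefficient at a character $\gamma$ is $\hat f(\gamma)\int_\RR\gamma(\beta(t))e^{ixt}F_r(t)\,dt$. This equals $a_n(1-|\lambda_n-x|/r)_+$ if $\gamma=h_{\lambda_n}$, and vanishes for all other $\gamma$. The second equality follows.

The integral has modulus at most $g_r(\omega)$, whatever $x$. By continuity, the supremum which defines $\Omega_{A_\omega}(r)$ may be taken over rational $x$, so only countably many null sets are discarded.
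\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helson}]
Define
$$g=\|f\|_1+\sum_{j\in\ZZ}\frac{g_{2^j}}{1+j^2}.$$
Then $\|g\|_p\leq(2+\pi^2/3)\|f\|_p\leq6\|f\|_p$. Discarding a null set, we consider only those $\omega$ for which $g(\omega)<+\infty$ and the inequality of Lemma \ref{lem:fejer} holds for all $r=2^j$, $j\in\ZZ$.

Let $u>0$ and $N\geq1$, and let $M>N$ be given by (NC) with $\delta=u/4$. Let $J$ be the least integer such that
$$J\geq M-N,\qquad2^J\geq\lambda_N,\qquad2^{-J}\leq\lambda_M-\lambda_N.$$
Both terms on the left of (NC) are nonnegative, and $\lambda_M+\lambda_N\geq\lambda_2>0$. Hence $M-N\leq Ce^{u\lambda_N/4}$ and $-\log(\lambda_M-\lambda_N)\leq Ce^{u\lambda_N/4}-\log\lambda_2$. It follows that $1\leq J\leq C_1e^{u\lambda_N/4}$, where $C_1$ depends only on $u$ and $\lambda$. Lemma \ref{lem:bisection}, with $L=2^J$ and $k=2J$, now yields
\begin{align*}
\left|\sum_{n=1}^Na_nh_{\lambda_n}(\omega)\right|
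&\leq2\sum_{|j|\leq J}g_{2^j}(\omega)+J\|f\|_1\\
&\leq2(1+J^2)\,g(\omega)\leq4C_1^2\,g(\omega)\,e^{u\lambda_N/2}.
\end{align*}
This holds for every $N$, so Lemma \ref{lem:abel} with $\delta=u/2$ gives both assertions, with $C(u,\lambda)=12C_1^2$.
\end{proof}

The second equality in \eqref{eq:fejer} is an instance of the convolution formula on $G$ \cite[Theorem 2.4(b)]{Bay}, so the two proofs of Theorem B share this point. The proof in \cite{Bay} also enlarges the frequency, estimates kernels with variable parameters, linearizes the supremum, interpolates between $p=1$ and $p=+\infty$, and partitions $G$ according to where the supremum is attained. These steps are not needed here, because the majorant $g_r$ depends on the length of the intervals and not on their position.

\begin{remark}
Let $\lambda$ be arbitrary, and apply Lemma \ref{lem:bisection} to $A_\omega$ with $L$ and $k$ chosen as for Theorem \ref{thm:bohr}. Lemma \ref{lem:fejer} does not use (NC), so taking norms gives, for $1\leq p\leq+\infty$, $f\in H_p^\lambda(G)$ and $M>N\geq1$,
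$$\left\|\sum_{n=1}^N\hat f(h_{\lambda_n})h_{\lambda_n}\right\|_p\leq\left(3+\log\left(\frac{\lambda_M}{\lambda_M-\lambda_N}\right)+(M-N-1)\right)\|f\|_p.$$
The case $p=+\infty$ recovers \cite[Theorem 3.4]{Bay}, read with the additive constant of Remark \ref{rem:constant}.
\end{remark}

\end{document}
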